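\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{obs}[thm]{Observation}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\X}{\mathcal X}
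\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PrL}{\mathbf{Pr}^{\mathrm L}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Rig}{\mathrm{Rig}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\colim}{colim}

\title{Rigidification as the universal dualizable family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ramzi's theorem that, over any base $\V\in\CAlg(\PrL)$, a locally rigid commutative algebra is a localization of its rigidification, and that this localization has a fully faithful $\V$-linear left adjoint.

We first construct the rigidification as a module. Its multiplication, its rigidity and the left adjoint are then obtained formally.
\end{abstract}

\tableofcontents

\setcounter{secnumdepth}{0}
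\section{Introduction}
Among presentably symmetric monoidal $\infty$-categories, the rigid ones behave like sheaves on a compact Hausdorff space, and the locally rigid ones like sheaves on a locally compact Hausdorff space. A space of the second kind is open in its Stone--\v Cech compactification. The main theorem of Ramzi's paper \cite{LR} is a categorical counterpart of this fact, and the purpose of this note is to give a short proof of it.

Fix $\V\in\CAlg(\PrL)$, not necessarily stable. A map of presentable modules is an \emph{internal left adjoint} if its right adjoint is linear and preserves colimits. A commutative $\V$-algebra $\W$ is \emph{locally rigid} if it is dualizable over $\V$ and its multiplication is an internal left adjoint of $\W\otimes_\V\W$-modules. It is \emph{rigid} if, in addition, the unit $\V\to\W$ is an internal left adjoint of $\V$-modules. A \emph{rigidification} of $\W$ is an algebra map $\R\to\W$ such that $\R$ is rigid and
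\[
\Fun^{L,\otimes}_\V(\A,\R)\longrightarrow\Fun^{L,\otimes}_\V(\A,\W)
\]
is an equivalence between the $\infty$-categories of algebra maps, for every rigid $\A$.

\begin{thmx}[Ramzi, {\cite[Theorem C and \S4.3]{LR}}]\label{thmA}
Every commutative $\V$-algebra $\W$ has a rigidification $p:\Rig_\V(\W)\to\W$. The algebra $\W$ is locally rigid if and only if $p$ has a fully faithful $\V$-linear left adjoint, and in this case $p$ is a localization.
\end{thmx}

The difficulty is that the definition of $\Rig_\V(\W)$ only produces algebra maps into it, whereas the left adjoint need not preserve the unit. We therefore begin with a universal property among modules.

Call a map $f:\M\to\W$ out of a dualizable $\V$-module a \emph{dualizable family} if its $\W$-linear extension $\W\otimes_\V\M\to\W$ is an internal left adjoint of $\W$-modules. For $\M=\V$ this is just a dualizable object of $\W$. At the other extreme, $\id_\W$ is a dualizable family exactly when $\W$ is locally rigid.

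\begin{thmx}\label{thmB}
Every commutative $\V$-algebra $\W$ has a universal dualizable family $p:\R\to\W$. That is, for each dualizable $\V$-module $\M$, composition with $p$ identifies internal left adjoints $\M\to\R$ with dualizable families $\M\to\W$. Moreover, $p$ underlies a rigidification of $\W$.
\end{thmx}

The argument has four steps.
\begin{enumerate}
\item Every dualizable family lifts to a fixed category of enriched presheaves $\PP_\V(\W^\kappa)$. We let $\R$ be generated by the images of these lifts.
\item Dualizable families can be multiplied. So $\R$ is the terminal object of a symmetric monoidal category, and hence is a commutative algebra.
\item The dual of the family $p$ lifts to $\R$, together with its unit and counit. This says that $\R$ is rigid.
\item If $\W$ is locally rigid, the left adjoint of $\PP_\V(\W^\kappa)\to\W$ is one of the lifts in the first step. So it lands in $\R$ by definition.
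\end{enumerate}

\subsection{Prerequisites}
We use the standard theory of presentable modules from \cite{HTT,HA}, and the basic properties of enriched presheaves stated in Section~\ref{sec:prelim}. No result of \cite{LR} or \cite{Free} is assumed. The structural facts about dualizable modules that we need are known from \cite{Dbl}, but we prove them as well, so that the whole argument is on the page.

\subsection{Outline}
Section~\ref{sec:prelim} contains this background. In Section~\ref{sec:fam} we construct the universal dualizable family. In Section~\ref{sec:rig} we show that it is a rigidification and deduce Theorem~\ref{thmA}.

\subsection{Relation to other work}
Rigidity is due to Gaitsgory and Rozenblyum \cite[Chapter 1, \S9]{GR}, and local rigidity appears as semi-rigidity in \cite[Appendix C]{AGKRRV}. Over spectra, Clausen constructed the rigidification inside an Ind-completion, using $\mathbb Q$-indexed diagrams of trace-class maps; see \cite[\S4.3]{LR}.

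We know of two earlier proofs of Theorem~\ref{thmA} over a general base, both by Ramzi. The original one \cite{LR} develops atomic maps, characterizes dualizability and rigidity through presentations by weighted colimits, and cuts the rigidification out of $\PP_\V(\W^\kappa)$ by transfinite induction. The idea of finding it as a largest subcategory of $\PP_\V(\W^\kappa)$ is taken from that paper.

A simpler proof is given in \cite[\S5]{Free}. As the introduction of that paper explains, it is a consequence of a formula for the free rigid algebra on a dualizable object, as an oplax colimit over the one-dimensional cobordism category. Establishing the formula involves putting commutative algebra structures on oplax colimits, proving that they are rigid, and proving freeness by passage to a universal symmetric monoidal $(\infty,2)$-category.

The present proof needs neither atomic and trace-class presentations nor free rigid algebras. It also avoids colimits of rigid algebras and Day convolution: the multiplication of $\R$, with all its coherences, comes from its being a terminal object. Rigidity then amounts to two triangle identities in a homotopy $2$-category.

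Efimov \cite[Proposition 4.1]{Efimov} describes the rigidification of a stable locally rigid category as a dualizable internal hom, and this is generalized in \cite[\S5]{Free}. Such descriptions also give universal properties among modules. We therefore claim no priority for the statement of Theorem~\ref{thmB}; our point is that it can be proved directly, and first. Other borrowed arguments are credited where they occur.

\subsection{Conventions and notations}
\begin{itemize}
\item All categories are $\infty$-categories. A \emph{module} is an object of $\Mod_\V=\Mod_\V(\PrL)$, and an \emph{algebra} is an object of $\CAlg(\Mod_\V)$. Tensor products and duals of modules are taken over $\V$ unless indicated. Multiplications are denoted by $\mu$.
\item For an algebra $\B$, a \emph{$\B$-map} is a colimit-preserving $\B$-linear functor. These form categories $\Fun^L_\B(\M,\N)$, with mapping spaces $\Nat_\B$. When $\B=\V$ we say \emph{map} and write $\Nat$.
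\item A $\B$-map $f$ is an \emph{internal left adjoint over $\B$} if its right adjoint $f^R$ preserves colimits and the projection maps $b\otimes f^R(n)\to f^R(b\otimes n)$ are invertible. Equivalently, $f$ is a left adjoint in the homotopy $2$-category of $\B$-modules. This property is thus stable under composition, tensor products, base change and restriction of scalars. The default base is $\V$. An object $m\in\M$ is \emph{atomic} if $-\otimes m:\V\to\M$ is an internal left adjoint.
\item A \emph{localization} is a functor with a fully faithful right adjoint.
\end{itemize}

\setcounter{secnumdepth}{3}
\section{Preliminaries: dualizable modules and presheaves}\label{sec:prelim}
This section shows how to lift maps, and transformations between them, to a category of presheaves. Its results are variants of \cite[Lemma 1.30 and Theorems 1.49, 1.63, 3.4]{Dbl}.

Let $\PrL_\kappa$ consist of the $\kappa$-compactly generated categories and the left adjoints preserving $\kappa$-compact objects. Throughout, $\kappa$ is an \emph{uncountable} regular cardinal with $\V\in\CAlg(\PrL_\kappa)$. A \emph{$\kappa$-module} is an object of $\Mod_\V(\PrL_\kappa)$, that is, a $\kappa$-compactly generated module $\M$ such that the action of $\V^\kappa$ preserves $\M^\kappa$. Any given module or algebra lies in $\PrL_\kappa$, with its structure maps, for all large enough $\kappa$. The inclusion $\PrL_\kappa\subset\PrL$ is symmetric monoidal and preserves colimits \cite[\S5.3.2]{HA}, so it preserves relative tensor products.

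\subsection{Internal left adjoints}
In the next two lemmas the collections of maps may be large.

\begin{lm}\label{lm:cancel}
Let $u_i:\M_i\to\M$ be internal left adjoints over an algebra $\B$, whose images generate $\M$ under colimits. A $\B$-map $f:\M\to\N$ is an internal left adjoint over $\B$ if every $fu_i$ is.
\end{lm}
\begin{proof}
The functors $u_i^R$ are jointly conservative and commute with colimits and with the action of $\B$. So $f^R$ commutes with these as soon as all the $u_i^Rf^R\simeq(fu_i)^R$ do.
\end{proof}

All size questions are settled by the following form of the usual telescope argument.

\begin{lm}\label{lm:image}
Let $\Q$ be a $\kappa$-module and let $u_i:\M_i\to\Q$ be internal left adjoints. The full subcategory $\N\subset\Q$ generated under colimits by their images is a $\kappa$-module. The maps $\M_i\to\N$ and the inclusion $\N\to\Q$ are internal left adjoints.
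\end{lm}
\begin{proof}
Let $x$ be in the image of $u_i$ and put $e=u_iu_i^R$. The functor $e$ preserves colimits and takes values in $\N$, and the counit $ex\to x$ has a section. Let $I$ be the $\kappa$-filtered category $(\Q^\kappa)_{/x}$, so that $x\simeq\colim_{a\in I}a$ and $ex\simeq\colim_{a\in I}ea$. For any $a_0\in I$, the composite $a_0\to x\to ex$ factors through $ea_1$ for some $a_1\in I$. Repeating this gives a sequence over $x$,
\[
a_0\to ea_1\to a_1\to ea_2\to a_2\to\cdots,
\]
where $ea_n\to a_n$ is the counit. Its colimit lies in $\N$ because the $ea_n$ do. It is $\kappa$-compact because the $a_n$ are and $\kappa$ is uncountable. Thus every object of the filtered category $I$ maps to an object of the full subcategory $(\N\cap\Q^\kappa)_{/x}$, which is therefore cofinal.

It follows that the small category $\N\cap\Q^\kappa$ generates $\N$ under colimits. So $\N$ is $\kappa$-compactly generated, with $\N^\kappa=\N\cap\Q^\kappa$. It is stable under the action of $\V$ because the images of the $u_i$ are, so it is a $\kappa$-module. The map $\M_i\to\N$ is an internal left adjoint, with right adjoint $u_i^R|_\N$. Lemma~\ref{lm:cancel} now applies to the inclusion.
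\end{proof}

\subsection{Lifting to presheaves}
We use the following standard facts about the Yoneda embedding $y:C\to\PP_\V(C)$ of a small $\V$-enriched category \cite{Hinich,Heine}.
\begin{itemize}
\item For any module $\N$, restriction along $y$ identifies $\Fun^L_\V(\PP_\V(C),\N)$ with the category of enriched functors $C\to\N$. The extension of $g:C\to\N$ has the enriched right adjoint $n\mapsto\hom(g(-),n)$.
\item The objects $y(c)$ are atomic, and the objects $v\otimes y(c)$ generate $\PP_\V(C)$ under colimits. Taking $v\in\V^\kappa$ shows that $\PP_\V(C)$ is a $\kappa$-module.
\item The module $\PP_\V(C)$ is dualizable \cite[Theorem 1.7]{Berman}.
\end{itemize}

Fix a $\kappa$-module $\X$. Put $\PP=\PP_\V(\X^\kappa)$, and let $q=q_\X:\PP\to\X$ extend the inclusion of the full enriched subcategory $\X^\kappa$.

\begin{obs}\label{obs:loc}
By the formula for $q^R$, the unit $y\to q^Rqy$ is invertible, so the counit $qq^R\to\id$ is invertible on $\X^\kappa$. The same formula shows that $q^R$ preserves $\kappa$-filtered colimits, since $\V^\kappa$ preserves $\X^\kappa$. Hence $q$ is a localization.

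So is $\N\otimes q$, for any module $\N$. Indeed, tensoring with $\Y$ in $\PrL$ preserves localizations, since on right adjoints it is given by $\Fun^R(\Y^{\mathrm{op}},-)$ \cite[Proposition 4.8.1.17]{HA}. The bar construction then exhibits $(\N\otimes q)^R$ as a limit of fully faithful functors.
\end{obs}

\begin{lm}\label{lm:cells}
Let $F,G:\M\to\PP$ be maps, with $F$ an internal left adjoint. Then $\Nat(G,F)\to\Nat(qG,qF)$ is an equivalence.
\end{lm}
\begin{proof}
Precomposition with $F^R$ is left adjoint to precomposition with $F$. So the map in question is $\Nat(H,\id_\PP)\to\Nat(qH,q)$, where $H=GF^R$. After restriction along $y$ it becomes the map of spaces of enriched transformations
\[
\Nat(Hy,y)\longrightarrow\Nat(qHy,qy)\simeq\Nat(Hy,q^Rqy)
\]
induced by the equivalence $y\to q^Rqy$.
\end{proof}

\begin{prop}\label{prop:j}
If $\X$ is dualizable, then $q$ has a fully faithful $\V$-linear left adjoint $j=j_\X$.
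\end{prop}
\begin{proof}
The functor $q\circ-:\Fun^L_\V(\X,\PP)\to\Fun^L_\V(\X,\X)$ is $\X^\vee\otimes q$, so it is a localization. Let $j$ be the value of its right adjoint at $\id_\X$. Then there is an equivalence $\eta:\id_\X\to qj$, and $\Nat(j,j)\to\Nat(qj,qj)$ is an equivalence.

Lemma~\ref{lm:cells} gives $\varepsilon:jq\to\id_\PP$ with $q\varepsilon\simeq(\eta q)^{-1}$. This is one triangle identity. The other, $\varepsilon j\circ j\eta\simeq\id_j$, can be checked after applying $q$. There it reads $\eta qj\simeq qj\eta$, which holds by naturality because $\eta$ is invertible. So $j\dashv q$, with invertible unit.
\end{proof}

\begin{cor}\label{cor:lift}
Every dualizable module $\M$ is a $\kappa$-module. If a map $f:\M\to\X$ preserves $\kappa$-compact objects, then $f\simeq qF$ for an internal left adjoint $F:\M\to\PP$.
\end{cor}
\begin{proof}
For large $\lambda$, Proposition~\ref{prop:j} embeds $\M$ in $\PP_\V(\M^\lambda)$ by an internal left adjoint. The latter is a $\kappa$-module, hence so is $\M$ by Lemma~\ref{lm:image}.

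Let $f_!:\PP_\V(\M^\kappa)\to\PP$ extend $y\circ f|_{\M^\kappa}$. It sends representables to representables, so it is an internal left adjoint by Lemma~\ref{lm:cancel}. Restricting along $y$ shows that $q_\X f_!\simeq fq_\M$. Take $F=f_!\,j_\M$.
\end{proof}

\section{Dualizable families}\label{sec:fam}
We now record the formal properties of dualizable families, which parallel those of dualizable objects, and construct the universal one.

\subsection{First properties}
\begin{defn}
Let $\B$ be an algebra. For a map $f:\M\to\B$, write $f_\B:\B\otimes\M\to\B$ for its $\B$-linear extension. We call $f$ a \emph{dualizable family} if $\M$ is dualizable and $f_\B$ is an internal left adjoint over $\B$.
\end{defn}

\begin{ex}\label{ex:locrig}
An algebra $\A$ is locally rigid if and only if $\id_\A$ is a dualizable family.
\end{ex}
\begin{proof}
The extension of $\id_\A$ is $\mu$, so ``only if'' follows by restriction of scalars. Conversely, suppose that $\mu^R$ preserves colimits and satisfies the projection formula for the objects $a\boxtimes\one$. By commutativity it does so for the objects $\one\boxtimes a$. Together these generate $\A\otimes\A$ under tensor products and colimits.
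\end{proof}

\begin{lm}\label{lm:closure}
Let $f:\M\to\B$ be a dualizable family.
\begin{enumerate}
\item If $u:\N\to\M$ is an internal left adjoint and $\N$ is dualizable, then $fu$ is a dualizable family.
\item If $h:\B\to\B'$ is an algebra map, then $hf$ is a dualizable family. In particular, every algebra map out of a locally rigid algebra is one.
\item If $g:\N\to\B$ is a dualizable family, then so is $f\cdot g:=\mu\circ(f\otimes g):\M\otimes\N\to\B$. So is the unit $\V\to\B$.
\item If $\one_\B$ is atomic, then $f$ is an internal left adjoint. If $\B\in\CAlg(\Mod_\V(\PrL_\kappa))$, then $f$ preserves $\kappa$-compact objects.
\end{enumerate}
\end{lm}
\begin{proof}
The linear extensions of the maps in (1)--(3) are, in order,
\[
f_\B\circ(\B\otimes u),\qquad \B'\otimes_\B f_\B,\qquad f_\B\otimes_\B g_\B,\qquad \id_\B.
\]
For (4) we factor $f$, as is done for algebra maps in \cite[\S4.2]{LR}, as
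\[
\M\longrightarrow\B\otimes\M\xrightarrow{\ f_\B\ }\B.
\]
The second map is an internal left adjoint, so it also preserves $\kappa$-compact objects. The first is the tensor product of the unit $\V\to\B$ with $\M$, which is a $\kappa$-module by Corollary~\ref{cor:lift}. It therefore inherits either property from the unit.
\end{proof}

\begin{nota}\label{nota:matrix}
For dualizable modules $\M,\N$, there are equivalences
\[
\Fun^L_\B(\B\otimes\M,\B\otimes\N)\simeq\Fun^L_\V(\M,\B\otimes\N)\simeq\Fun^L_\V(\M\otimes\N^\vee,\B).
\]
We write $[u]$ for the image of a $\B$-map $u$, and call it the \emph{matrix} of $u$. Base change along an algebra map $h:\B\to\B'$ corresponds to the functor $h\circ-$ on matrices.

We have $[f_\B]\simeq f$, and $[\id_\B]$ is the unit of $\B$. For $\B$-maps $l:\B\otimes\M\to\B$ and $r:\B\to\B\otimes\N$ we have $rl\simeq l\otimes_\B r$, and hence $[rl]\simeq[l]\cdot[r]$.
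\end{nota}

The next lemma generalizes the fact that the dual of a dualizable object is dualizable.

\begin{lm}\label{lm:dual}
Let $f:\M\to\B$ be a dualizable family, and let $s:\B\to\B\otimes\M$ be the right adjoint of $f_\B$. Then $[s]:\M^\vee\to\B$ is a dualizable family.
\end{lm}
\begin{proof}
The linear extension of $[s]$ is the transpose $s^t:\B\otimes\M^\vee\to\B$, obtained by applying $\Fun^L_\B(-,\B)$ to $s$. This $2$-functor takes the adjunction $f_\B\dashv s$ to a $\B$-linear adjunction $s^t\dashv(f_\B)^t$.
\end{proof}

\subsection{The universal family}
For the rest of the paper, fix an algebra $\W$ and take $\kappa$ so large that $\W\in\CAlg(\Mod_\V(\PrL_\kappa))$. Put $\PP=\PP_\V(\W^\kappa)$ and $q=q_\W:\PP\to\W$. We regard $\PP$ only as a module.

\begin{cons}\label{cons:R}
Call an internal left adjoint $F:\M\to\PP$ \emph{admissible} if $qF$ is a dualizable family. Let $\R\subset\PP$ be the full subcategory generated under colimits by the images of all admissible maps, and let $p=q|_\R$.
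\end{cons}

\begin{prop}\label{prop:univ}
The category $\R$ is a module, and the following hold.
\begin{enumerate}
\item The map $p:\R\to\W$ is a dualizable family.
\item Every dualizable family $\M\to\W$ is of the form $pF$ for an internal left adjoint $F:\M\to\R$.
\item If $F:\M\to\R$ is an internal left adjoint and $G:\M\to\R$ is any map, then $\Nat(G,F)\to\Nat(pG,pF)$ is an equivalence.
\end{enumerate}
Consequently, for dualizable $\M$, composition with $p$ is an equivalence from the category of internal left adjoints $\M\to\R$ to the full subcategory of $\Fun^L_\V(\M,\W)$ on the dualizable families.
\end{prop}
\begin{proof}
By Lemma~\ref{lm:image}, $\R$ is a module, admissible maps are internal left adjoints into $\R$, and the inclusion $\R\to\PP$ is an internal left adjoint. In particular $\R$ is a retract of the module $\PP$, so it is dualizable.

As $F$ ranges over the admissible maps, the maps $\W\otimes F:\W\otimes\M\to\W\otimes\R$ are internal left adjoints over $\W$ whose images generate under colimits. Each composite $p_\W\circ(\W\otimes F)\simeq(qF)_\W$ is an internal left adjoint over $\W$. So Lemma~\ref{lm:cancel} gives (1).

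A dualizable family in $\W$ preserves $\kappa$-compact objects by Lemma~\ref{lm:closure}(4). It therefore has an admissible lift by Corollary~\ref{cor:lift}, which gives (2). Statement (3) is Lemma~\ref{lm:cells}, applied after composing with the fully faithful internal left adjoint $\R\to\PP$.

The functor in the last assertion is well defined by (1) and Lemma~\ref{lm:closure}(1), essentially surjective by (2), and fully faithful by (3).
\end{proof}

\section{Rigidification}\label{sec:rig}
It remains to make $\R$ an algebra, to prove that it is rigid, and to find the left adjoint of $p$.

\subsection{The algebra structure}
\begin{prop}\label{prop:alg}
The map $p:\R\to\W$ refines to an algebra map, in such a way that the unit and multiplication of $\R$ are internal left adjoints over $\V$. For any algebra map $\A\to\W$ with $\A$ rigid, the space of algebra maps $\A\to\R$ over $\W$ is contractible.
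\end{prop}
\begin{proof}
The slice $(\Mod_\V)_{/\W}$ is symmetric monoidal under $(f,g)\mapsto f\cdot g$, and its commutative algebras are the algebras with an algebra map to $\W$ \cite[\S2.2.2]{HA}. Let $\D$ be the subcategory whose objects are the dualizable families, and whose morphisms are those with underlying map an internal left adjoint. It is a symmetric monoidal subcategory by Lemma~\ref{lm:closure}(3). An algebra map $\A\to\W$ is an object of $\CAlg(\D)$ precisely when it is a dualizable family and the unit and multiplication of $\A$ are internal left adjoints. A morphism between two such objects belongs to $\CAlg(\D)$ precisely when it is an internal left adjoint.

By Proposition~\ref{prop:univ}, $p$ is terminal in $\D$. It therefore underlies a terminal object of $\CAlg(\D)$ \cite[\S3.2.2]{HA}. This proves the first assertion, and in particular $\one_\R$ is atomic.

Now let $\A$ be rigid. Every algebra map $\A\to\W$ is an object of $\CAlg(\D)$ by Lemma~\ref{lm:closure}(2). Every algebra map $\A\to\R$ is an internal left adjoint by Lemma~\ref{lm:closure}(2) and (4). So the space in question is a space of maps to the terminal object of $\CAlg(\D)$.
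\end{proof}

The definition of a rigidification involves categories of algebra maps rather than spaces. The following lemma shows that this makes no difference. Its stable rigid case is in \cite[\S4.3]{LR}, and the use of action maps below comes from \cite[\S4.1]{LR}.

\begin{lm}\label{lm:groupoid}
If $\A$ is locally rigid, then $\Fun^{L,\otimes}_\V(\A,\B)$ is a groupoid for every algebra $\B$.
\end{lm}
\begin{proof}
A morphism $\alpha:f_0\to f_1$ is an algebra map $\A\to\B^{\Delta^1}$, for the pointwise tensor product. It makes evaluation at the target, $e:\B^{\Delta^1}\to\B$, into an $\A$-map. The right adjoint of $e$ is $b\mapsto\id_b$, so $e$ is an internal left adjoint over $\V$.

For any $\A$-module $\X$, the action $\rho:\A\otimes\X\to\X$ is $\mu\otimes_\A\X$, so it is an essentially surjective internal left adjoint over $\A$. Since $e\rho\simeq\rho\circ(\A\otimes e)$, Lemma~\ref{lm:cancel} shows that $e$ is an internal left adjoint over $\A$. The projection formula $a\otimes e^R(\one)\simeq e^R(a\otimes\one)$ now identifies the arrow $\alpha_a$ with $\id_{f_1(a)}$.
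\end{proof}

\subsection{Rigidity}
If two objects become dual under a fully faithful symmetric monoidal functor, then they were already dual: one lifts the evaluation and the coevaluation, and then the triangle identities. Proposition~\ref{prop:univ}(3) provides enough full faithfulness to run this classical argument for families.

\begin{prop}\label{prop:rigid}
The algebra $\R$ is rigid.
\end{prop}
\begin{proof}
Write $\M$ for the underlying module of $\R$, and let $l:\R\otimes\M\to\R$ be the $\R$-linear extension of the identity. We know that $\M$ is dualizable and that $\one_\R$ is atomic. By Example~\ref{ex:locrig}, it suffices to show that $l$ is an internal left adjoint over $\R$.

Denote base change along $p$ by $u\mapsto\bar u$. The $\W$-map $\bar l\simeq p_\W$ has a right adjoint $s$ in $\W$-modules, and $[s]$ is a dualizable family by Lemma~\ref{lm:dual}. By Proposition~\ref{prop:univ}(2), $[s]$ lifts to an internal left adjoint $\M^\vee\to\R$. This lift is the matrix of an $\R$-map $r:\R\to\R\otimes\M$ with $\bar r\simeq s$.

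Each of the four $\R$-maps
\[
l,\qquad r,\qquad \id_\R,\qquad rl
\]
has a matrix which is an internal left adjoint over $\V$. For $l$ and $r$ this holds by construction. The other two matrices are the unit of $\R$ and $\mu\circ([l]\otimes[r])$, so for these it follows from Proposition~\ref{prop:alg}. Let $u$ be one of the four maps, and let $t$ be \emph{any} $\R$-map with the same source and target. By Notation~\ref{nota:matrix} and Proposition~\ref{prop:univ}(3), base change is an equivalence
\begin{equation}\label{eq:lift}
\Nat_\R(t,u)\xrightarrow{\ \simeq\ }\Nat_\W(\bar t,\bar u).
\end{equation}

Taking $u=rl$ and $u=\id_\R$ in \eqref{eq:lift}, we lift the unit and counit of $\bar l\dashv\bar r$ to
\[
\eta:\id_{\R\otimes\M}\to rl,\qquad \varepsilon:lr\to\id_\R.
\]
The composites $\varepsilon l\circ l\eta:l\to l$ and $r\varepsilon\circ\eta r:r\to r$ become identities after base change. Taking $u=l$ and $u=r$ in \eqref{eq:lift}, we see that they are homotopic to identities. Hence $l\dashv r$ in $\R$-modules.
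\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The universal property among modules is Proposition~\ref{prop:univ}, and $\R$ is rigid by Proposition~\ref{prop:rigid}. For rigid $\A$, the functor $\Fun^{L,\otimes}_\V(\A,\R)\to\Fun^{L,\otimes}_\V(\A,\W)$ is a map of groupoids by Lemma~\ref{lm:groupoid}, and its fibers are contractible by Proposition~\ref{prop:alg}.
\end{proof}

\subsection{The locally rigid case}
\begin{proof}[Proof of Theorem~\ref{thmA}]
By Theorem~\ref{thmB}, $p:\R\to\W$ is a rigidification.

Suppose that $\W$ is locally rigid. Since $\W$ is dualizable, $q:\PP\to\W$ has a fully faithful $\V$-linear left adjoint $j$ by Proposition~\ref{prop:j}. The map $j$ is an internal left adjoint, and $qj\simeq\id_\W$ is a dualizable family by Example~\ref{ex:locrig}. So $j$ is admissible and takes values in $\R$. As $\R$ is a full submodule of $\PP$, the map $j:\W\to\R$ is a fully faithful $\V$-linear left adjoint of $p$. In the adjoint triple $j\dashv p\dashv p^R$, full faithfulness of $j$ implies that of $p^R$, so $p$ is a localization.

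Conversely, suppose that $p$ has a fully faithful $\V$-linear left adjoint $j$. Then $\W$ is a retract of the module $\R$, hence dualizable, and $\id_\W\simeq pj$ is a dualizable family by Lemma~\ref{lm:closure}(1). So $\W$ is locally rigid by Example~\ref{ex:locrig}.
\end{proof}

\end{document}
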